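\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}

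\begin{document}
\title{Logarithmic abelian varieties and\\ semi-toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Log abelian varieties with monodromies in an arbitrary admissible cone
decomposition, polyhedral or not, have a coarse moduli space over $\Z[1/n]$.
These spaces are exactly the equivariant normal compactifications of
$\cA_{g,n}$ lying between the toroidal ones and the minimal one.
\end{abstract}

\section*{Contents}
\noindent \S\ref{s:functor}. Moduli functors

\noindent \S\ref{s:cone}. Cone decompositions

\noindent \S\ref{s:chart}. Boundary charts

\noindent \S\ref{s:contr}. Contractions

\noindent \S\ref{s:type}. Type of a contraction

\noindent \S\ref{s:local}. Local existence

\noindent \S\ref{s:global}. Global existence

\noindent \S\ref{s:coarse}. Coarse moduli spaces

\section*{Introduction}

Let $F_{g,n}$ be the moduli functor of principally polarized log abelian
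varieties of dimension $g$ with level $n$ structure. Let $F_{g,n,\Sigma}$ be
the part where the local monodromies lie in a cone decomposition $\Sigma$.
Kajiwara, Kato and Nakayama \cite{KKN7} proved that a toroidal
compactification represents $F_{g,n,\Sigma}$ when $n\ge3$ and the cones of
$\Sigma$ are finitely generated. The functor $F_{g,n}$ itself belongs to the
coarsest decomposition, whose cones are not all finitely generated if $g\ge2$.
Many other decompositions lie between these two cases.

In this paper we drop the finite generation of the cones, and we allow every
$n\ge1$. The results are as follows.

(1) For every admissible decomposition $\Sigma$, the functor $F_{g,n,\Sigma}$
has a coarse moduli space. It is normal, proper and flat over $\Z[1/n]$, and is
stratified by the orbits of the cones of $\Sigma$. Its geometric fibers are
normal if $n\ge3$. For $F_{g,n}$ it is the minimal compactification
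(Theorem \ref{t:coarse}).

(2) For $n\ge3$, the functor is an algebraic space with fs log structure only
in the case treated in \cite{KKN7} (Theorem \ref{t:fine}).

(3) Every normal compactification between a toroidal one and the minimal one,
equivariant for the change of level structure, is the space in (1) for exactly
one $\Sigma$ (Theorem \ref{t:class}). For $n=1$, this classifies all the normal
intermediate compactifications of $\cA_g$ over $\Z$.

Most of the work goes into showing that the contraction of a toroidal
compactification prescribed by $\Sigma$ exists and contracts nothing more.
We assume no polarization function on $\Sigma$, so we cannot obtain the
contraction from a linear system. Instead we construct formal functions along
its expected fibers and algebraize them.

Over $\mathbb C$, compactifications for such decompositions were introduced by
Looijenga under the name semi-toric; see \cite{Lo1} for type IV domains and
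\cite{Lo2} for an outline in general. Alexeev and Engel \cite{AE} proved the
analogue of (3) for complex quotients of type IV. Odaka \cite{Od} characterized
the projective semi-toric compactifications of orthogonal and unitary type as
log minimal models. From these works we take the use of Poincar\'e series and
the idea of testing a contraction on torus-invariant curves and on abelian
varieties. That the Satake--Baily--Borel compactification is a coarse moduli
space of complex analytic log abelian varieties is shown in \cite{KKN1}.
The integral theories in \cite{FC}, \cite{Lan}, and the extension \cite{KKN8}
of \cite{KKN7} to PEL structures, concern toroidal and minimal
compactifications. I know of no earlier construction of the general
intermediate spaces over $\Z[1/n]$. The theorems of \cite{KKN7} are an input
to our proofs.

Section \ref{s:functor} contains the statements. Sections \ref{s:cone} and
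\ref{s:chart} collect facts on cones and on the toroidal boundary, and Section
\ref{s:contr} gives a criterion for a contraction to exist. Section
\ref{s:type} attaches combinatorial data to a contraction. Sections
\ref{s:local} and \ref{s:global} realize these data, first locally and then
globally. The three theorems are deduced in Section \ref{s:coarse}.

\section{Moduli functors}\label{s:functor}

Throughout, $W$ is a lattice of rank $g\ge1$.

\begin{para}
Let $Y$ be a lattice and $U=\Hom(Y,\Q)$. We identify $\Sym^2U_\R$ with the
space of real symmetric bilinear forms on $Y$. Let $C(Y)$ be the convex cone
generated by the $v^2$ $(v\in U)$. It consists of the positive semi-definite
forms with rational radical, and its interior $C(Y)^\circ$ consists of the
positive definite forms. A surjection $W\to Y$ identifies $C(Y)$ with a face of
$C(W)$. A cone is \emph{polyhedral} if it is generated by finitely many
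rational elements.

An element $m\in\Sym^2Y_\Q$ is a linear function on $\Sym^2U_\R$. It is also a
quadratic form $m[v]=m(v^2)$ on $U$, with bilinear form $m[v,u]$ and radical
$\rad m$.
\end{para}

\begin{defn}\label{d:adm}
(Cf.\ \cite{Lo1} Section 4.) An \emph{admissible decomposition} is a set
$\Sigma$ of convex cones in $C(W)$ with the following properties.

(1) $\Sigma$ contains the faces of its members.

(2) Any two members meet in a common face.

(3) $\Aut(W)$ preserves $\Sigma$.

(4) For every polyhedral cone $\Pi\subset C(W)$, the cones $\sigma\cap\Pi$
$(\sigma\in\Sigma)$ are polyhedral, are finite in number, and cover $\Pi$.

We call $\Sigma$ an \emph{admissible fan} if all its cones are polyhedral.
\end{defn}

\begin{para}
By reduction theory (\cite{AMRT} Chapter II), admissible fans are the
decompositions used in \cite{FC} and \cite{KKN7}. At the other end is the set
$\Sigma_{\min}$ of all faces of $C(W)$.

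For further examples, take a positive semi-definite $m\in\Sym^2W$. The domains
of linearity of $A\mapsto\min_{\gamma\in\Aut(W)}m(\gamma A)$ and their faces
form an admissible decomposition. Here (4) follows from Dickson's lemma, which
says that a subset of $\N^l$ has only finitely many minimal elements.
If $g\ge2$ and $m=w^2\ne0$, this decomposition is not $\Sigma_{\min}$. It is
not a fan either, since its maximal cones have infinite stabilizers.
\end{para}

\begin{para}
By \ref{d:adm} (3), $\Sigma$ induces a decomposition $\Sigma_Y$ of $C(Y)$ for
every lattice $Y$ of rank $\le g$.

A principally polarized log abelian variety over an fs log scheme $S$ has a
sheaf of lattices $\ol Y$ and a symmetric pairing
$\ol Y\times\ol Y\to M_S^\gp/\cO_S^\times$. Its \emph{monodromy cone} at a
geometric point $s$ is the image of $\Hom((M_S/\cO_S^\times)_s,\R_{\ge0})$ in
$C(\ol Y_s)$. For $S$ over $\Z[1/n]$, let $F_{g,n}(S)$ be the set of
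isomorphism classes of such varieties of dimension $g$ with a basis of the
$n$-torsion. Let $F_{g,n,\Sigma}(S)$ be the subset on which each monodromy cone
lies in some cone of $\Sigma_{\ol Y_s}$. For a fan this is the functor of
\cite{KKN7}, and $F_{g,n,\Sigma_{\min}}=F_{g,n}$.

A \emph{morphism} from such a functor $F$ to an algebraic space $Z$ assigns to
each element of $F(S)$, naturally in $S$, a morphism from the underlying scheme
of $S$ to $Z$. A \emph{coarse moduli space} of $F$ is a morphism which is
initial among the morphisms to quasi-separated algebraic spaces. No
bijectivity on points is required.

We write $\cA_{g,n}$ for the moduli space of principally polarized abelian
varieties with level $n$ structure. For $n\le2$, both $\cA_{g,n}$ and its
toroidal compactifications mean the coarse spaces of the stacks.
\end{para}

\begin{thm}\label{t:coarse}
Let $n\ge1$ and let $\Sigma$ be any admissible decomposition. Then
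$F_{g,n,\Sigma}$ has a coarse moduli space $\ol\cA_{g,n,\Sigma}$, and the
following hold.

$(1)$ It is a normal algebraic space, proper and flat over $\Z[1/n]$,
containing $\cA_{g,n}$ as a dense open subspace. If $n\ge3$, its geometric
fibers are normal.

$(2)$ It is a disjoint union of nonempty locally closed strata indexed by
$\Sigma/\Aut(W)$. A log abelian variety over a log point is sent to the stratum
of the smallest cone containing its monodromy cone.

$(3)$ It is the toroidal compactification if $\Sigma$ is a fan, and the minimal
compactification if $\Sigma=\Sigma_{\min}$.
\end{thm}

The fibers of the map from a toroidal compactification to
$\ol\cA_{g,n,\Sigma}$ are determined in Propositions \ref{p:local} and
\ref{p:explicit}.

\begin{thm}\label{t:fine}
Let $n\ge3$. Then $F_{g,n,\Sigma}$ is represented by an algebraic space with fs
log structure if and only if $\Sigma$ is a fan.
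\end{thm}

Let $X$ be a normal proper algebraic space over $\Z[1/n]$ containing
$\cA_{g,n}$ as a dense open subspace. We call $X$ \emph{intermediate} if the
identity of $\cA_{g,n}$ extends to a morphism from some toroidal
compactification to $X$, and to a morphism from $X$ to the minimal
compactification.

\begin{thm}\label{t:class}
Let $n\ge1$. Then $\Sigma\mapsto\ol\cA_{g,n,\Sigma}$ is a bijection from the
set of admissible decompositions to the set of isomorphism classes of
intermediate compactifications to which the action of $\GL_{2g}(\Z/n\Z)$
extends. The space for $\Sigma_1$ dominates the space for $\Sigma_2$ if and
only if $\Sigma_1$ refines $\Sigma_2$.
\end{thm}

As in \cite{KKN7}, the same decomposition is used at every cusp. This accounts
for the equivariance in Theorem \ref{t:class}. Decompositions which vary with
the cusp are not treated here.

\begin{para}\label{kkn}
We use the main theorems of \cite{KKN7} in the following form. Let $n\ge3$.
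For an admissible fan $\Sigma$, the functor $F_{g,n,\Sigma}$ is represented by
the toroidal compactification of \cite{FC} with the log structure of its
boundary. Further, there is a log smooth fs log scheme over $\Z[1/n]$ with a
morphism to $F_{g,n}$ which is surjective for the strict \'etale topology and
is relatively represented by log \'etale algebraic spaces with fs log structure.
\end{para}

\section{Cone decompositions}\label{s:cone}

\begin{para}
Intersecting the cones of an admissible decomposition with those of an
admissible fan gives an admissible fan. Hence finitely many admissible
decompositions always have a common refinement $\Sigma'$ which is a smooth
projective admissible fan satisfying \cite{Lan} Condition 6.2.5.25.
We fix such a fan $\Sigma'$, an integer $n\ge3$, and a lattice $Y$ of rank
$r\le g$.

Let $\Gamma$ be the kernel of $\Aut(Y)\to\Aut(Y/nY)$. This group is neat. So an
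element of $\Gamma$ acting with finite order on a subquotient of $U$ or of
$\Sym^2Y_\Q$ acts trivially on it.

A cone in $C(Y)$ is \emph{interior} if it meets $C(Y)^\circ$. A \emph{wall} is
an interior cone of $\Sigma'_Y$ of codimension one. A \emph{facet} of a
full-dimensional convex cone in $C(Y)$ is an interior face of codimension one.

A \emph{tiling} is a division of the maximal cones of $\Sigma'_Y$ into groups
with two properties. The union of each group, called a \emph{tile}, is convex.
Each facet of a tile is a facet of another tile. The \emph{normal} of a facet
of a tile $\rho$ is the primitive $m\in\Sym^2Y$ which vanishes on the facet and
is nonnegative on $\rho$.
\end{para}

The next lemma adapts the well-known fact that facet-to-facet tilings are
face-to-face.

\begin{lem}\label{l:tiling}
Two tiles containing a point $A\in C(Y)$ are joined by a chain of tiles in
which consecutive ones share a facet containing $A$. For $Y=W$, taking faces
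gives a bijection from the $\Aut(W)$-stable tilings to the admissible
decompositions refined by $\Sigma'$.
\end{lem}

\begin{proof}
Take a full-dimensional polyhedral $\Pi\subset C(Y)$ containing $A$ and meeting
the interiors of both tiles. Finitely many maximal cones of $\Sigma'_Y$ cover
$\Pi$, and those not containing $A$ miss a small ball around $A$. Join the two
tiles by a general segment in the intersection of $\Pi$ with this ball. The
tiles along the segment form the required chain.

It follows that the smallest face containing $A$ is the same in all tiles
containing $A$. Taking $A$ in the relative interior of the intersection of two
faces, we get \ref{d:adm} (2). A face of a tile is a convex union of cones of
$\Sigma'$, so it meets each cone of $\Sigma'$ in a face. This gives
\ref{d:adm} (4). Conversely, if $\Sigma'$ refines $\Sigma$, the
full-dimensional cones of $\Sigma$ form a tiling, and every cone of $\Sigma$ is
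a face of one of them.
\end{proof}

A \emph{transvection along} $v\in U$ is an element of $\Aut(Y)$ acting on $U$
by $u\mapsto u+\ell(u)v$ with $\ell(v)=0$.

\begin{lem}\label{l:normal}
Let $\rho$ be a tile of a $\Gamma$-stable tiling, with stabilizer $\Gamma_\rho$.

$(1)$ The inequalities $m\ge0$, for $m$ a normal of $\rho$, define $\rho$ in
$C(Y)$. Inside a polyhedral cone, finitely many of them suffice.

$(2)$ Let $A\in\rho\cap C(Y)^\circ$ be rational and let $a\in\R$. Only finitely
many normals of $\rho$ satisfy $m(A)\le a$.

$(3)$ The cones of $\Sigma'_Y$ in $\rho$ form finitely many
$\Gamma_\rho$-orbits. The stabilizer in $\Gamma$ of an interior face of $\rho$
is contained in $\Gamma_\rho$.

$(4)$ Let $v\in U$, and suppose that each normal $m$ of $\rho$ satisfies
$m[v]>0$ or $v\in\rad m$. Then every transvection $\gamma$ along $v$ which
preserves the tiling preserves $\rho$.
\end{lem}

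\begin{proof}
(1) Enlarge the polyhedral cone $\Pi$ so that $\rho\cap\Pi$ is
full-dimensional. A codimension one face of $\rho\cap\Pi$ lies either in the
boundary of $\Pi$ or in a facet of $\rho$.

(2) Take a polyhedral $\Pi$ with $A$ in its interior, and integral generators
$A_1,\dots,A_l$ of $\rho\cap\Pi$. Then $\rho\subset\R A+\sum\R_{\ge0}A_i$.
If there were infinitely many such normals, Dickson's lemma would give distinct
ones $m,m'$ with $m(A)=m'(A)$ and $m(A_i)\le m'(A_i)$ for all $i$. Then
$0\le m\le m'$ on $\rho$. So $m$ vanishes on the facet of $m'$, and $m=m'$.

(3) Two maximal cones in $\rho$ which are $\Gamma$-conjugate are
$\Gamma_\rho$-conjugate. This gives the first claim. Suppose that $\gamma$
preserves an interior face $\sigma$. It permutes the finitely many facets of
tiles which contain $\sigma$. By neatness it fixes their normals. Thus $\rho$
and $\gamma\rho$ agree near a relative interior point of $\sigma$, and are equal.

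(4) By (1), $v^2\in\rho$. Let $A$ be a rational interior point of $\rho$.
For each normal $m$, the number $m(\gamma A+tv^2)$ is either equal to $m(A)$ or
tends to $+\infty$ with $t$. By (1), $\gamma(A+tv^2)\in\rho$ for large $t$.
This is an interior point of $\gamma\rho$, so $\gamma\rho=\rho$.
\end{proof}

\section{Boundary charts}\label{s:chart}

From here to \ref{pf:fine}, we assume $n\ge3$ and work over $\Z[1/N]$, where
$N$ is any positive multiple of $n$. Let $X'$ be the toroidal compactification
for $\Sigma'$ and let $\pi\colon X'\to X^*$ be the map to the minimal one. Put
$G=\GL_{2g}(\Z/n\Z)$ and $d=g(g+1)/2$. We call a proper morphism $f$
\emph{Stein} if $f_*\cO=\cO$.

\begin{para}\label{facts}
We recall the structure of the boundary. See \cite{FC} IV.5.7, IV.6.7, V.1,
V.2.3, V.2.5 and V.5.8, and \cite{Lan} Chapters 6 and 7. The form of (b) used
here is that of \cite{LS} Proposition 2.1.3. For (c), see \cite{KKN7} Section 9.

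(a) $X'$ is smooth and projective of relative dimension $d$. The morphism $\pi$
is Stein and is an isomorphism over $\cA_{g,n}$. The quotient $\cA_g^*=X^*/G$
is a union of irreducible strata $S_0,\dots,S_g$. The geometric points of $S_r$
are the principally polarized abelian varieties of dimension $g-r$, and a point
of $X'$ is sent to its abelian part. The closure of $S_r$ is
$\bigcup_{r'\ge r}S_{r'}$. It is the image of $\cA_{g-r}^*$ under the finite
morphism given by the Siegel operator, which is injective on geometric points.
Hence this closure is geometrically unibranch.

(b) Let $c$ be a \emph{stratum of rank $r$}, that is, a connected component of
the reduced inverse image of $S_r$ in $X^*$. It is finite \'etale over the
moduli stack in dimension $g-r$; let $B$ be the abelian scheme on it. Put
$Y=\Z^r$, $M=n^{-1}\Sym^2Y$ and $J=\Hom(n^{-1}Y,B)$. There is a torsor
$$\Xi=\Spec_J\textstyle\bigoplus_{m\in M}L_m\,q^m$$
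under the torus $\mathbb T$ with character group $M$. For $y,y'\in Y$, the line
bundle $L_{yy'}$ is the pullback of the Poincar\'e bundle by
$(y,y')\colon J\to B\times B$. The group $\Gamma$ acts on $\Xi$ over $c$, and
its action on $J$ and on the $L_m$ with $m\in\Sym^2Y$ is the natural one.

Let $\Xi'$ be the torus embedding of $\Xi$ with fan $\Sigma'_Y$. Let
$\wt D\subset\Xi'$ be the union of the strata of the interior cones, and
$\wt\fX$ the completion of $\Xi'$ along $\wt D$. Then $\wt\fX$ is an \'etale
$\Gamma$-torsor over the completion of $X'$ along $\pi^{-1}(c)$. On $\wt D$,
the morphism $\pi$ induces the projection to $c$.

(c) The log structure of $X'$ induces the toric one on $\wt\fX$. On $\wt D$,
the sheaf $\ol Y$ is $\Gamma$-equivariantly identified with $Y$, and its
pairing is $(y,y')\mapsto q^{yy'}$.

(d) An element of $G$ carries the chart of $c$ to the chart of its image,
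acting on the fans through an automorphism of $Y$. On $J$ it acts through this
automorphism, an isomorphism of the abelian schemes $B$, and a translation.
Every automorphism of $Y$ arises from an element of $G$ acting trivially on $c$.
\end{para}

\begin{para}\label{notation}
For an interior cone $\tau\in\Sigma'_Y$, let $D_\tau\subset\wt D$ be the
closure of its stratum. It is a bundle of complete toric varieties over $J$,
and it is projective over $c$. If $\tau$ is maximal, then $D_\tau=J$. If
$\kappa$ is a wall, then $D_\kappa\to J$ is a $\PP^1$-bundle, whose geometric
fibers we call the \emph{$\kappa$-curves}. A subscript denotes the fiber over a
geometric point $s$ of $c$ or $b$ of $J$. Thus
$\pi^{-1}(s)_{\rm red}=\wt D_s/\Gamma$.

A subspace $K\subset U$ defines an abelian subscheme $J_K\subset J$. If
$m\in\Sym^2Y$ is positive semi-definite with radical $K$, then $L_m$ comes from
a relatively ample bundle on $J/J_K$. Indeed, a multiple of $m$ is a sum of
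squares of elements spanning the annihilator of $K$.
\end{para}

\section{Contractions}\label{s:contr}

Let $E$ be a scheme over an algebraically closed field $k$. A morphism from $E$
\emph{contracts} $E$ if its restriction to $E_{\rm red}$ factors through
$\Spec k$. We begin with a form of the usual rigidity lemma which needs no
separatedness.

\begin{lem}\label{l:rigid}
Let $p\colon E\to S$ be a proper morphism of locally noetherian algebraic
spaces with connected geometric fibers. Let $h\colon E\to Z$ be a morphism to
an algebraic space.

$(1)$ The set of points of $S$ whose geometric fibers are contracted by $h$ is
open. If $p$ is flat, it is also closed.

$(2)$ If $p$ is Stein and $h$ contracts all geometric fibers, then $h$ factors
uniquely through $p$.
\end{lem}

\begin{proof}
Suppose that $E_s$ is contracted. Then $h|E_s$ lifts to an affine scheme $Z'$
\'etale over $Z$. By the proper base change theorem for \'etale sheaves of
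sets, the lift extends over an \'etale neighborhood of $s$. There it factors
through $\Spec p_*\cO_E$. This gives the openness, and the local existence in
(2). Two factorizations can be lifted to $Z'$ with the same value at $s$. The
lifts then agree on $E$ near $E_s$, hence on $S$ near $s$. This proves (2).

For the closedness we may take $S$ to be the spectrum of a discrete valuation
ring, with contracted generic fiber. Let $Z'\to Z$ be \'etale with $Z'$ affine,
let $E'$ be a quasi-compact open subspace of $E\times_ZZ'$, and let
$a\in\cO(Z')$. On the generic fiber of $E'$, the function $a$ is killed by a
nonzero polynomial, which we may take to be integral and primitive. By flatness
this polynomial kills $a$ on $E'$. So $a$ is locally constant on the reduced
geometric special fiber of $E'$. By connectedness the special fiber of $E$ is
contracted.
\end{proof}

\begin{para}\label{germ}
Let $V\to X^*$ be \'etale. A \emph{contraction} over $V$ is a Stein
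$V$-morphism $f\colon X'_V\to X$ to an algebraic space proper over $V$. Such an
$X$ is normal and flat over the base, and $f$ is an isomorphism over
$\cA_{g,n}$. Contractions have no automorphisms and glue in the \'etale
topology, so we can speak of the \emph{germ} of a contraction at a geometric
point $s$ of $X^*$.

The fibers of $f$ are connected and projective, so any two points of a fiber
are joined by a chain of curves. By Lemma \ref{l:rigid} and properness, a germ
at $s$ is therefore determined by the curves in $\pi^{-1}(s)$ which it contracts.
\end{para}

In the rest of this section, $k=\ol{\mathbb F}_p$ with $p\nmid N$, and we
extend scalars to the strict henselization $O$ of $\Z_{(p)}$. This does not
change the germs at $k$-points. The next two results are in the spirit of
Artin's contraction theorem \cite{Ar2}. Since $X'$ is regular, we can deduce
them directly from the approximation theorem.

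\begin{lem}\label{l:approx}
Let $Z\subset X'_k$ be a connected closed subset. Suppose that finitely many
global functions generate an ideal of definition of the completion of $X'$
along $Z$. Then there are an affine $O$-scheme $T$ of finite type, a point
$t\in T(k)$, and a closed subscheme $P\subset X'\times_OT$, such that $P\to T$
is Stein, $P\to X'$ is \'etale, and $P_t$ has support $Z$.
\end{lem}

\begin{proof}
Let $p,t_1,\dots,t_e$ generate an ideal of definition. Put
$\Lambda=\widehat O[[t_1,\dots,t_e]]$, with maximal ideal $\mathfrak m$. The
completion is a closed formal subscheme of $X'\times\Spf\Lambda$. By
Grothendieck's existence theorem it comes from a closed subscheme
$P_\Lambda\subset X'_\Lambda$. At its closed points, $P_\Lambda$ has the same
complete local rings as $X'$. So it is regular, integral of dimension $d+1$,
and flat over $O$.

Replace the $t_i$ by elements which, together with $p$, form a system of
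parameters of the image of $\Lambda$ in $\cO(P_\Lambda)$. Then
$P_\Lambda\to\Spec\Lambda$ is surjective, and all its fibers have dimension
$\ge d-e$.

Let $\Lambda_0$ be the henselization of $O[t_1,\dots,t_e]$ at
$(p,t_1,\dots,t_e)$. The finitely presented closed subschemes of $X'_R$ all of
whose fibers have dimension $\ge d-e$ form a functor of $R$ which commutes with
filtered colimits. By \cite{Ar1} Theorem 1.12, there is such a subscheme
$P_0\subset X'_{\Lambda_0}$ congruent to $P_\Lambda$ modulo $\mathfrak m^2$.
For each closed point $z\in Z$, the congruence shows that
$$\widehat\cO_{X',z}\to\widehat\cO_{P_0,z}$$
is surjective.

Some irreducible component $P_1$ of $P_0$ has generic fiber of dimension
$\ge d-e$ over $\Lambda_0$. By the dimension formula, $P_1$ has dimension
$\ge d+1$ at each of its closed points. At these points the surjection is an
isomorphism, because its source is a domain of dimension $d+1$. Hence $P_1$
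meets no other component. Since $P_0$ is connected, the surjection is an
isomorphism for all $z$.

Spread $P_0$ out over an affine \'etale neighborhood of the origin in
$\mathbb A^e_O$. After shrinking this neighborhood, the resulting scheme $P$ is
\'etale over $X'$. Take for $T$ the Stein factorization.
\end{proof}

\begin{prop}\label{p:criterion}
Let $s\in X^*(k)$ and $D=\pi^{-1}(s)_{\rm red}$, and let $\fX$ be the
completion of $X'$ along $D$. Let $D(k)$ be partitioned into \emph{classes}.
Suppose that $\fX$ is covered by \'etale formal schemes $\fH\to\fX$, each
carrying finitely many functions with the following properties.

{\rm(i)} They define a proper morphism $\fH_{\rm red}\to\mathbb A^e_k$.

{\rm(ii)} Each connected component of a closed fiber of this morphism maps
bijectively onto a class.

Then the classes are the closed fibers over $s$ of a germ of contraction at $s$.
\end{prop}

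\begin{proof}
Let $Z$ be a class. It is the image of a component as in (ii), and the
completions of $\fH$ and $X'$ along these two sets agree. Thus Lemma
\ref{l:approx} applies: use the given functions, minus constants, together with
generators of the maximal ideal of $X^*$ at $s$. We obtain $P\to T$ and $t$.
By Lemma \ref{l:rigid}, after shrinking $T$, the map $P\to X^*$ factors
through $T$.

We first arrange that all closed fibers of $P\to T$ over $s$ are classes. By
proper base change, the identification of the two copies of $Z$ extends to an
$X'$-morphism $\alpha\colon H'\to P$. Here $H'$ is the pullback of
$\fH_{\rm red}$ to an affine \'etale neighborhood in the Stein factorization of
(i). Likewise we get $\beta\colon P_{T'}\times_{X'}D\to H'$ for an affine
\'etale neighborhood $T'$ of $t$. After shrinking $T'$, the composite
$\alpha\beta$ is the projection. Both maps send fibers into fibers, since the
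bases are affine. So a closed fiber of $P_{T'}$ over $s$ is contained in a
class, which is in turn contained in that fiber. Replace $T$ by $T'$.

Now let $P\to T$ be a finite disjoint union of such morphisms whose images
cover $D$. By proper base change, the functor on $T$-schemes
$$S\mapsto\{X'\text{-morphisms }P_S\to P\}$$
is represented by an algebraic space $R_0$ \'etale over $T$. Since
$P_{R_0}\to R_0$ is Stein and $T$ is affine, the universal morphism lies over a
second map $R_0\to T$. Composition makes $R_0\rightrightarrows T$ a category.
The geometric points of $R_0$ are the pairs $(t,t')$ with
$P_t\subset P_{t'}$ as subsets of $X'$.

Let $R\subset R_0$ be the locus where equality holds. At a point of $R$ the
inverse arrow exists, and it extends to an \'etale neighborhood because $R_0$
is \'etale over $T$. So $R$ is open and is an \'etale equivalence relation on
$T$, acting on $P$. The morphism $P/R\to T/R$ is Stein, and $P/R\to X'$ is
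\'etale. The latter is an isomorphism over $D$, since the classes partition
$D(k)$.

By proper base change, its inverse over $D$ extends to an open immersion
$X'_V\to(P/R)_V$ for an \'etale neighborhood $V$ of $s$. Let $X$ be obtained
from $(T/R)_V$ by removing the image of the complement of $X'_V$. That image is
closed and does not meet the fiber over $s$. After shrinking $V$, the inverse
image of $X$ is $X'_V$. The surjection $X'_V\to X$ is Stein. Both $X'_V$ and
$X'_V\times_XX'_V$ are proper over $V$, so $X$ is separated and proper over $V$.
\end{proof}

\section{Type of a contraction}\label{s:type}

\begin{defn}\label{d:type}
A \emph{type of rank $g$} is a $\Gamma$-stable tiling of $C(W)$. A \emph{type
of rank $r<g$} is a $\Gamma$-stable tiling of $C(Y)$ with a subspace
$K_\rho\subset U$ for each tile $\rho$, subject to the following conditions.

(1) $K_{\gamma\rho}=\gamma K_\rho$ for $\gamma\in\Gamma$, and $\Gamma_\rho$
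acts trivially on $U/K_\rho$.

(2) Let $m$ be the normal of a facet which $\rho$ shares with $\rho'$. Then
$m[v]\ge0$ for $v\in K_\rho$, and equality implies $v\in K_{\rho'}\cap\rad m$.

For $r=g$, the abelian scheme $J$ is zero and all references to $K_\rho$ are to
be ignored.

Let $s$ be a geometric point of a stratum of rank $r$. A germ of contraction at
$s$ \emph{has this type} if the following hold on $\wt D_s$. The
$\kappa$-curves are contracted if the wall $\kappa$ lies in no facet of a tile,
and none of them is contracted otherwise. For a maximal cone $\tau\subset\rho$,
a curve in $D_{\tau,s}=J_s$ is contracted if and only if it lies in a coset of
$J_{K_\rho}$.
\end{defn}

\begin{lem}\label{l:borel}
Let $E\subset\wt D_s$ be a complete irreducible curve. There is a connected
curve $E_0$, a finite union of $\kappa$-curves and of curves in the
$D_{\tau,s}$ with $\tau$ maximal, such that a morphism from $\wt D_s$ to an
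algebraic space contracts $E$ if and only if it contracts $E_0$.
\end{lem}

\begin{proof}
The curve $E$ lies in a projective $\mathbb T$-variety $D_{\tau',s}$. By
Borel's fixed point theorem, the closure of its orbit in the Hilbert scheme
contains a fixed point $E_0$. The irreducible $\mathbb T$-stable curves are
those of the two kinds listed. Apply Lemma \ref{l:rigid} (1).
\end{proof}

\begin{prop}\label{p:type}
Every germ of contraction has a type and is determined by it. For a contraction
over $V$, the type is locally constant on the inverse image in $V$ of each
stratum.
\end{prop}

A germ is determined by its type by \ref{germ} and Lemma \ref{l:borel}. The
rest is proved in \ref{ty1}--\ref{ty4}. Let $f\colon X'_V\to X$ be a
contraction, and let $c'$ be a connected component of the inverse image of a
stratum. We also write $f$ for the induced map on the chart.

\begin{para}\label{ty1}
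Call an interior cone $\kappa$ \emph{collapsed} if $f$ contracts the geometric
fibers of $D_\kappa\to J$ over $c'$. By Lemma \ref{l:rigid}, it contracts all
of them or none.

Let $\tau$ be maximal. At each $s$, the connected components of the fibers of
$f$ on $D_{\tau,s}=J_s$ are the cosets of an abelian subvariety, again by
rigidity. If $r<g$, then $\End(B)=\Z$ at the geometric generic point of $c'$.
So there this subvariety is $J_{K_\tau}$ for a subspace $K_\tau\subset U$. By
Lemma \ref{l:rigid}, the cosets of $J_{K_\tau}$ are contracted at every point
of $c'$. No larger subvariety is contracted, because $\dim f(J_s)$ is upper
semicontinuous in $s$.

So the data are constant on $c'$. It remains to see that they form a type. For
this we let $s$ be the geometric generic point, which has characteristic zero.
\end{para}

\begin{para}\label{ty2}
We prove the convexity. Maximal cones are collapsed, and so is every cone with
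a collapsed face. Hence the relative interiors of the collapsed cones form an
open subset of $C(Y)^\circ$. Let $\Omega$ be a connected component of it. Let
$\rho$ be the union of the corresponding cones $\kappa$, and $D_\Omega$ the
union of the $D_\kappa$.

Each fiber of $D_\Omega\to J$ is connected, hence contracted. Therefore
$K_\tau$ is the same subspace $K=K_\rho$ for all maximal $\tau\subset\rho$.
Moreover, for $b\in J_s$, the whole part of $D_\Omega$ over $b+J_K$ is
contracted to a point $x$.

Take a function on an affine \'etale neighborhood of $x$. Along $D_\tau$, over
$b+J_K$, it has an expansion
$$\textstyle\sum a_mq^m,\qquad a_m\in H^0(b+J_K,L_m),$$
in which only $m\ge0$ on $\tau$ occur. The expansions for two maximal cones
separated by a collapsed wall $\kappa$ agree. To see this, decompose the
function into $\mathbb T$-eigenfunctions on each infinitesimal neighborhood of
the complete variety $D_\kappa|_{b+J_K}$. Hence $a_m=0$ unless $m\ge0$ on $\rho$.

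Let $\kappa$ be an interior face of $\tau$ which is not collapsed. Then some
such function is nonconstant on the completion of $D_{\kappa,b}$ at the point
$D_{\tau,b}$. We have shown:

\smallskip\noindent
$(*)$ For every $b$, there is a nonzero $m\in M$ with $m\ge0$ on $\rho$ and
$m=0$ on $\kappa$, such that $L_m$ has a section on $b+J_K$ not vanishing at $b$.
\smallskip

In particular, no boundary point of $\Omega$ in $C(Y)^\circ$ lies in the convex
hull of $\Omega$. So $\Omega$ is open and closed in its convex hull, and is
convex. A segment in $C(Y)$ is covered by finitely many cones of $\Sigma'_Y$.
Hence $\rho$ is the closure of $\Omega$ in $C(Y)$, and is convex too.
\end{para}

\begin{para}\label{ty3}
We prove that the cones $\rho$ form a tiling. Let $\kappa\in\Sigma'_Y$ have
codimension two and meet the relative interior of a facet of $\rho$. The
hyperplane of the facet defines a fibration of the toric surface
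$D_{\kappa,b}$ over $\PP^1$. Its fibers over $0$ and $\infty$ consist of the
curves of the walls through $\kappa$ lying strictly on one side and on the
other side of the hyperplane. The fiber on the side of $\rho$ is contracted, so
the other one is contracted by Lemma \ref{l:rigid}.

Any two walls in the facet are connected through such cones $\kappa$. Thus all
maximal cones across the facet belong to one $\rho'$. By symmetry, the facet is
a facet of $\rho'$.
\end{para}

\begin{para}\label{ty4}
Let $r<g$. We check \ref{d:type} (1) and (2), using that $B_s$ has a point of
infinite order.

The equivariance is clear. On points, $f|D_{\Omega,s}$ factors through a
$\Gamma_\rho$-invariant map on $(J/J_K)_s$ with finite fibers. So each element
of $\Gamma_\rho$ has finite order on $U/K$. By neatness it acts trivially.

Let $m$ be the normal of a facet, let $\kappa$ be a wall in this facet, and let
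$0\ne v\in K$ be integral. Pull $L_m$ back by $B_s\to J_s$,
$\beta\mapsto b+v\beta$. Up to a positive factor, the result is numerically
$m[v]$ times the polarization. By $(*)$, some power of it has a nonzero
section. Hence $m[v]\ge0$.

If $m[v]=0$, the pullback is algebraically trivial, and therefore torsion. Up
to a nonzero multiple, its class is the image of $b$ under the homomorphism
$J_s\to B_s$ defined by $m[v,\cdot\,]$. Since $b$ is arbitrary, $v\in\rad m$.
Then the $\PP^1$-bundle $D_\kappa$ becomes trivial over an isogenous cover of
$J_{\Q v,s}$. Its two toric sections are members of one flat family, and one of
them is contracted. So is the other, that is, $v\in K_{\rho'}$.
This proves Proposition \ref{p:type}. \qed
\end{para}

\section{Local existence}\label{s:local}

Fix a type of rank $r$ and a point $s\in c(k)$, where $c$ is a stratum of rank
$r$ and $k=\ol{\mathbb F}_p$. For $x\in\wt D_s$, let $\sigma(x)$ be the
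smallest face of a tile which contains the cone of the stratum of $x$. A
complete irreducible curve in $\wt D_s$ is \emph{$\rho$-small} if
$\sigma(x)\subset\rho$ at all its points and it lies over one coset of
$J_{K_\rho}$. It is \emph{small} if it is $\rho$-small for some tile $\rho$.

\begin{prop}\label{p:local}
There is a germ of contraction at $s$ with the given type. It contracts exactly
the images of the small curves, and $\sigma(x)$ is constant on each small curve.
\end{prop}

The proof occupies \ref{lo1}--\ref{lo4}.

\begin{para}\label{lo1}
We work over the complete strict local ring of $c$ at $s$. Fix a tile $\rho$,
write $K=K_\rho$, and choose an affine open subscheme $\ol I\subset J/J_K$,
with inverse image $I\subset J$. Take the open part of $\Xi'$ over $I$ given by
the cones in $\rho$, and complete it along $\wt D_s$. Call the result $\wt\fH$,
and its reduced scheme $\wt H$.

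By \ref{d:type} (1), $\Gamma_\rho$ acts on $\wt\fH$ and fixes the functions on
$\ol I$. The quotients $\fH=\wt\fH/\Gamma_\rho$ are separated and \'etale over
the completion of $X'$ along $\pi^{-1}(s)$. They cover it as $\rho$ and $\ol I$
vary.

Suppose that $m\in\Sym^2Y$ satisfies the following condition.

\smallskip\noindent
$(\dagger)$ $m$ is positive semi-definite on $K$, and its null vectors in $K$
lie in $\rad m$.
\smallskip

\noindent
Put $K_m=K\cap\rad m$. For a sufficiently large positive semi-definite $m'$
with radical $K$, the form $m+m'$ is positive semi-definite with radical $K_m$.
Since $L_{m'}$ comes from $J/J_K$, we get from \ref{notation}:

\smallskip
(1) $L_m$ comes from a bundle on $J/J_{K_m}$ which is ample relative to $J/J_K$.
\smallskip

\noindent
The stabilizer of $m$ in $\Gamma_\rho$ fixes $m+m'$. So it acts on $U/K_m$
through a finite group, hence trivially. Therefore:

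\smallskip
(2) This stabilizer acts trivially on $J/J_{K_m}$ and on the bundle in (1).
\end{para}

\begin{para}\label{lo2}
We construct functions on $\fH$. The normals of $\rho$ satisfy $(\dagger)$ and
form finitely many $\Gamma_\rho$-orbits. By \ref{lo1} (1), there is $j>0$ such
that $L_{jm}|I$ is generated by finitely many sections $a$ for each normal $m$.
By \ref{lo1} (2), we can choose these sections so that the family $\Phi$ of all
the functions $a\,q^{jm}$ on $\wt\fH$ is $\Gamma_\rho$-stable.

The family $\Phi$ tends to zero on the chart of each maximal cone
$\tau\subset\rho$. Indeed, the toric coordinates of this chart correspond to
the rays of $\tau$. Apply Lemma \ref{l:normal} (2) to a point of each interior
face of $\tau$. Given $l$, we find for almost all $m$ that each interior face
has a ray whose coordinate occurs in $q^m$ with exponent $\ge l$. The product
of the coordinates so found vanishes on $\wt D$. So $q^m$ lies in the $l$-th
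power of the ideal of $\wt D$.

Consequently the coefficients of
$$\textstyle\prod_{\phi\in\Phi}(1+\phi\,t)=1+e_1t+e_2t^2+\cdots$$
converge and define functions on $\fH$. Here $e_1$ is a Poincar\'e series; the
other symmetric functions avoid cancellation in characteristic $p$.

For an interior cone $\tau\subset\rho$, let $\Phi_\tau$ be the part of $\Phi$
coming from the facets containing $\tau$. The other members of $\Phi$ vanish on
$D_\tau$. By Lemma \ref{l:normal} (3), the $\Phi_\tau$ have at most $l_0$
elements for some $l_0$. Let $\varphi$ be the map from $\fH_{\rm red}$ to an
affine space given by $e_1,\dots,e_{l_0}$ and by coordinates of $\ol I$.

We claim that $\varphi$ is proper. The support of the fan of
$D_{\tau}\cap\wt H$ is the cone in $\Sym^2U_\R/\R\tau$ defined by the normals
of $\rho$ which vanish on $\tau$. By the toric criterion of properness, the
corresponding $q^{jm}$ define a proper map from $D_\tau\cap\wt H$ to the total
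space of $\bigoplus L_{jm}^{-1}$ over $I_s$. The sections $a$ embed this space
as a closed subscheme of $I_s\times\mathbb A^{\Phi_\tau}$. The map
$I\to\ol I$ is proper, and the elementary symmetric functions define a finite
map on $\mathbb A^{\Phi_\tau}$. So $\varphi$ is proper on $D_\tau\cap\wt H$.
Finitely many of these schemes cover the separated scheme $\fH_{\rm red}$,
which proves the claim.
\end{para}

\begin{para}\label{lo3}
We compare different tiles. Let $E$ be $\rho$-small. It lies in some $\wt H$,
so the members of $\Phi$ are constant on it. Hence for each normal $m$ of
$\rho$, the section $q^m$ of $L_m^{-1}$ vanishes everywhere or nowhere on $E$.
An interior face of $\rho$ is the intersection of the facets containing it.
So $\sigma(x)$ has a constant value $\sigma$ on $E$.

We claim that $E$ is $\rho'$-small for every tile $\rho'\supset\sigma$. By
Lemma \ref{l:tiling}, we may assume that $\rho$ and $\rho'$ share a facet
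containing $\sigma$, with normal $m$. Then $q^m$ vanishes nowhere on $E$, so
$L_m|E$ is trivial. By \ref{lo1} (1), $E$ lies over a coset of $J_{K_m}$. Since
$K_m\subset K_{\rho'}$ by \ref{d:type} (2), the claim follows.
\end{para}

\begin{para}\label{lo4}
Call two points of $\wt D_s(k)$ equivalent if a chain of small curves joins
them. This relation is $\Gamma$-invariant, so the images of its classes
partition the $k$-points of $\pi^{-1}(s)$.

By \ref{lo3}, a small curve which meets $\wt H$ lies in $\wt H$, and $\varphi$
contracts it. Conversely, a fiber of $\varphi$ on $\wt H$ is a locally finite
union of projective varieties, all of whose curves are small. So the connected
components of the closed fibers on $\wt H$ are equivalence classes. If $x$ and
$\gamma x$ lie in one such class, with $\gamma\in\Gamma$, then $\gamma$
preserves $\sigma(x)$. By Lemma \ref{l:normal} (3), $\gamma\in\Gamma_\rho$.

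Thus both conditions of Proposition \ref{p:criterion} hold. The resulting germ
contracts exactly the small curves, and so it has the given type.
Proposition \ref{p:local} follows. \qed
\end{para}

\begin{prop}\label{p:fibers}
For any contraction $f\colon X'_V\to X$, the geometric fibers of $X$ over
$\Z[1/N]$ are normal.
\end{prop}

\begin{proof}
Since $X'$ is smooth, it suffices to show that $f_*\cO\to f_*(\cO/p)$ is
surjective for each $p$. By Proposition \ref{p:type}, the germ of $f$ at a
$k$-point $s$ is the one just constructed. The functions of \ref{lo2} define a
projective adic morphism from $\fH$ to a formal affine space over
$\widehat\cO_{X^*,s}$. Its closed fibers are disjoint unions of fibers of $f$,
with the same formal neighborhoods. By the theorem on formal functions, it is
enough to lift each section of $\cO/p$ on $\fH$ to a section of $\cO$.

Such a section is a $\Gamma_\rho$-invariant series $\sum a_mq^m$, where
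$m\in M$ is nonnegative on $\rho$ and $a_m$ is a formal section of $L_m/p$ on
$I$. Its convergence depends only on the orders of vanishing of the $a_m$ along
$I_s$. So it suffices to lift each nonzero $a_m$ to a section of the same order
which is fixed by the stabilizer of $m$.

If $nm$ does not satisfy $(\dagger)$, the calculation in \ref{ty4} shows that a
section of $L_m$ on $I_s$ vanishes at a general point. Then $a_m=0$. If $nm$
satisfies $(\dagger)$, then $L_m$ is $n$-torsion on the cosets of $J_{K_m}$.
As $n$ is invertible, it is trivial on all of them or on none. In the second
case $a_m=0$. In the first case $L_m$ descends to a bundle on $J/J_{K_m}$ which
is ample relative to $J/J_K$. Its direct image on $\ol I$ is then locally free
and commutes with base change, so $a_m$ lifts with the same order. By \ref{lo1}
(2), the stabilizer of $m$ acts on this bundle through a character with values
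in $\mu_n$. The character is trivial modulo $p$ because $a_m\ne0$, so it is
trivial.
\end{proof}

\section{Global existence}\label{s:global}

\begin{prop}\label{p:global}
Taking the type in rank $g$ gives a bijection from the $G$-equivariant
contractions over $X^*$ to the admissible decompositions refined by $\Sigma'$.
\end{prop}

\begin{proof}
The equivariant contractions form a sheaf $\mathcal K$ on the \'etale site of
$\cA_g^*$. Let $\mathcal T_r$ be the set of $\Aut(Y)$-invariant types of rank
$r$. By Lemma \ref{l:tiling}, $\mathcal T_g$ is the set of decompositions in
question.

By \ref{facts} (d) and Proposition \ref{p:type}, a germ of $\mathcal K$ at a
point of $S_r$ is the same as a family of germs at the points above it, all of
one type in $\mathcal T_r$. The type determines the germ and is locally
constant along $S_r$. By Proposition \ref{p:local}, each element of
$\mathcal T_r$ occurs at each closed point of $S_r$, hence at every point.

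Let $r'\le r$ and $t\in\mathcal T_r$. Take a local section of $\mathcal K$ with
type $t$ at a point of $S_r$. The closure of $S_{r'}$ is geometrically
unibranch. So after shrinking, the domain of the section meets $S_{r'}$ in a
nonempty connected set. On that set it has a single type
$\psi_{r,r'}(t)\in\mathcal T_{r'}$. This type is locally constant as a function
of the point of $S_r$, hence independent of it. Looking at one local section
gives $\psi_{r',r''}\psi_{r,r'}=\psi_{r,r''}$.

A global section with type $t$ on $S_g$ has type $\psi_{g,r}(t)$ on $S_r$, and
so is determined by $t$. Conversely, given $t\in\mathcal T_g$, take near each
point of each $S_r$ a local section with type $\psi_{g,r}(t)$ at that point.
On a small enough neighborhood it has type $\psi_{g,r'}(t)$ on every $S_{r'}$.
These sections have the same germs on overlaps, so they glue.
\end{proof}

Let $f\colon X'\to X_\Sigma$ be the contraction corresponding to $\Sigma$. We
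now compute its types in lower rank.

\begin{prop}\label{p:explicit}
Let $1\le r<g$.

$(1)$ The tiles of $f$ in rank $r$ are the maximal cones of $\Sigma_Y$.

$(2)$ If $r\ge2$, then $K_\rho=\sum_{\gamma\in\Gamma_\rho}(\gamma-1)U$.

$(3)$ Let $r=1$. Take $0\ne v\in\Hom(W,\Q)$ and a maximal cone $\rho_0$ of
$\Sigma$ containing $v^2$. The subspace of the unique tile is $U$ if $\rho_0$
is stable under all transvections along $v$, and is $0$ otherwise.
\end{prop}

\begin{proof}
In (1) and (3) we use the chart at a $k$-point $s$ of rank $g$.

(1) Regard $C(Y)$ as a face of $C(W)$. Let $\kappa$ be a wall of $\Sigma'_Y$
between maximal cones $\tau_1,\tau_2$ of $\Sigma'_Y$, and take a rational
$Q\in C(W)^\circ$. Modulo $\R\kappa$, the cone $\tau_1+\tau_2+\R_{\ge0}Q$ is a
half-plane. The cones of $\Sigma'$ containing $\kappa$ induce a finite fan on
it. The associated toric surface maps to the closure of the stratum of $\kappa$
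in $\Xi'_s$, and it is proper and flat over $\mathbb A^1$.

Let $E$ be its base change to $k[[t]]$. The special fiber of $E$ is a chain of
curves mapping to $\wt D_s$. So the completion of $E$ maps to $X'$, and this
map algebraizes to $E\to X'$. The generic fiber is $\PP^1$, and $\pi$ contracts
it by Lemma \ref{l:rigid}. By \ref{facts} (c), its monodromy cones at $0$, at
$\infty$ and at the generic point are $\tau_1$, $\tau_2$ and $\kappa$. Hence it
covers a $\kappa'$-curve, with $\kappa'$ conjugate to $\kappa$ under $\Aut(Y)$.

By Lemma \ref{l:rigid}, $\kappa$ is collapsed if and only if $f$ contracts the
special fiber. By Proposition \ref{p:local}, this means that the cones of all
strata met by the special fiber lie in one cone of $\Sigma$. If they do, then
so do $\tau_1$ and $\tau_2$, which are faces of the first and the last of them.

Conversely, suppose that $\tau_1$ and $\tau_2$ lie in one cone
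$\sigma\in\Sigma_Y$. Let $A$ be a relative interior point of $\kappa$, and
hence of $\sigma$. A cone of $\Sigma$ containing $A+\varepsilon Q$ for all
small $\varepsilon\ge0$ contains $\sigma$. So it contains
$A+\varepsilon(Q+A')$ for each $A'\in\R\sigma$ and small $\varepsilon$.
Therefore it contains the cones of all strata met by the special fiber.

(2) One inclusion is \ref{d:type} (1). Let $0\ne v\in K_\rho$. Since $r\ge2$,
the group $\Gamma$ contains a transvection $\gamma\ne1$ along $v$. By
\ref{d:type} (2) and Lemma \ref{l:normal} (4), $\gamma\in\Gamma_\rho$, and
$v\in(\gamma-1)U$.

(3) Take a maximal $\tau\in\Sigma'$ with $v^2\in\tau\subset\rho_0$. Let
$\Delta$ be the branch, at the point $D_{\tau,s}$, of the boundary divisor
belonging to the ray of $v^2$. Its complete local ring is a power series ring
over $\widehat O$, with exponents $m$ satisfying $m[v]=0$. The differential of
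$\pi|\Delta$ has generic rank $g(g-1)/2$. The subspace is $U$ exactly when the
differential of $f|\Delta$ has the same rank. As in \ref{ty2}, functions from
$X_\Sigma$ have exponents $m\ge0$ on $\rho_0$, and functions from $X^*$ have
positive semi-definite exponents.

Suppose that $\rho_0$ is stable under a transvection
$\gamma\colon u\mapsto u+\ell(u)v$ with $\ell\ne0$. Let $m\ge0$ on $\rho_0$ and
$m[v]=0$. For $A\in\rho_0$ and all $i\in\Z$,
$$m(\gamma^iA)=m(A)+2i\,m[v,A\ell]\ge0.$$
The vectors $A\ell$ span $\Hom(W,\R)$, so $v\in\rad m$. Such $m$ form a lattice
of rank $g(g-1)/2$, and the two ranks agree.

Suppose that $\rho_0$ is not stable under all transvections along $v$. By Lemma
\ref{l:normal} (4), some normal $m$ has $m[v]=0$ and $m[v,u]\ne0$ for some
integral $u$. Consider the derivation $q^{m'}\mapsto m'[v,u]q^{m'}$ on
$\Delta$. It kills the functions from $X^*$. It does not kill the series
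$e_1=\sum q^{jm'}$ of \ref{lo2}, which belongs to the complete local ring of
$X_\Sigma$ by the theorem on formal functions. So the two ranks differ.
\end{proof}

\section{Coarse moduli spaces}\label{s:coarse}

Write $F=F_{g,n}$ and $F_\Sigma=F_{g,n,\Sigma}$. By \ref{kkn}, we have
$X'=F_{\Sigma'}\subset F_\Sigma\subset F$.

\begin{para}\label{map}
We extend $f$ to a morphism $F_\Sigma\to X_\Sigma$.

Let $S\to F$ be given. \'Etale locally on $S$, there are a surjection
$W\to\ol Y$ and a chart $\mathcal S$ such that the pairing comes from a map
$\Hom(\mathcal S,\R_{\ge0})\to C(W)$. By \ref{d:adm} (4), the pullback of
$\Sigma$ is a finite fan. The corresponding subdivision of $S$ represents
$S\times_FF_\Sigma$. So by \ref{kkn}, $F_\Sigma$ has a cover $\mathcal U$ such
that $\mathcal U$ and $\mathcal U\times_F\mathcal U$ are log smooth.

Let $S\to F_\Sigma$ with $S$ log smooth. The subdivision
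$S'=S\times_FX'\to S$ is Stein. Any two points in a closed geometric fiber are
joined by a chain of images of $\PP^1$. On such a $\PP^1$, the abelian part and
$\ol Y$ are constant, and the monodromy cones lie in one cone of $\Sigma_Y$.
So its map to $X'$ lifts to some $\wt D_s$, over a single point of $J$. The
monodromy cone at a point meets the relative interior of the cone of its image.
Hence the image is a point or, by Proposition \ref{p:explicit} (1), a small
curve.

Thus $S'\to X'\to X_\Sigma$ contracts the closed fibers of $S'\to S$. By Lemma
\ref{l:rigid}, it factors uniquely through $S$. Applying this to $\mathcal U$
and $\mathcal U\times_F\mathcal U$, we obtain $F_\Sigma\to X_\Sigma$.
\end{para}

\begin{para}\label{univ}
We prove the universal property. Let $h\colon F_\Sigma\to Z$ be a morphism to
an algebraic space.

First let $E\cong\PP^1$ be a $\kappa$-curve in rank $g$, over an algebraically
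closed field $k'$, which $f$ contracts. Give it the log structure induced from
$X'$. The two maximal cones along $\kappa$ span a polyhedral cone $\Pi$ lying
in a cone of $\Sigma$. A section of $M_E^\gp/\cO_E^\times$ is a pair of
elements of $M$ agreeing on $\kappa$. The associated line bundle has degree
zero only if the two are equal. Hence
$$H^0(E,M_E^\gp)=k'^\times\times M,\qquad
H^0(E,M_E)=k'^\times\times(\Pi^\vee\cap M).$$
The second monoid defines an fs log point $e$, with a morphism $E\to e$, and
its group is the first one.

By \cite{KKN2} Theorems 3.4 and 4.6, the log abelian variety on $E$ is given by
a symmetric pairing $W\times W\to H^0(E,M_E^\gp)$. Since $E$ is simply
connected, its level structure is given by homomorphisms $W\to H^0(E,M_E^\gp)$.
So these data come from $e$, where the monodromy cone is $\Pi$. Thus
$E\to F_\Sigma$ factors through $e$, and $h$ contracts $E$.

By Lemma \ref{l:borel}, $h$ contracts all fibers of $f$ over the strata of rank
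$g$. By Lemma \ref{l:rigid} and properness, the same holds over an open
neighborhood of these strata in $X^*$. This neighborhood meets every stratum
$c$. Over $c$, the $\kappa$-curves and the cosets of $J_{K_\tau}$ in $D_\tau$
form flat families with connected bases. So $h$ contracts all of them which $f$
contracts. By Lemma \ref{l:borel} again, $h$ contracts all fibers of $f$.

Therefore $h|X'$ factors uniquely through $X_\Sigma$. The composite
$F_\Sigma\to X_\Sigma\to Z$ agrees with $h$ on $\mathcal U\times_FX'$. By Lemma
\ref{l:rigid} (2) it agrees with $h$ on $\mathcal U$, and so everywhere. Thus
$X_\Sigma$ is the coarse moduli space. In particular it does not depend on
$\Sigma'$.
\end{para}

\begin{para}
{\sc Proofs of Theorems \ref{t:coarse} and \ref{t:class} for $n\ge3$.}
Theorem \ref{t:coarse} (1) follows from \ref{germ} and Proposition
\ref{p:fibers}.

For (2), attach to $x\in X'$ the orbit of the smallest cone of $\Sigma$
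containing its monodromy cone. The level sets are nonempty and locally closed.
They are unions of fibers of $f$: this can be checked on closed points, where
it follows from Propositions \ref{p:local} and \ref{p:explicit} (1). Their
images are the strata. Given a log point of $F_\Sigma$, choose a point of its
subdivision by $\Sigma'$ whose monodromy cone meets the relative interior of
the original one. The two points have the same smallest cone and the same image
in $X_\Sigma$. This proves (2).

The case of a fan in (3) is \ref{kkn}. The equivariant contraction $\pi$ has a
single tile, so $X_{\Sigma_{\min}}=X^*$.

An equivariant intermediate compactification $X$ is dominated by some $X'$.
The map $X'\to X$ is Stein because $X$ is normal. So the bijectivity in Theorem
\ref{t:class} is Proposition \ref{p:global}. If $\Sigma_1$ refines $\Sigma_2$,
then $F_{\Sigma_1}\subset F_{\Sigma_2}$ gives $X_{\Sigma_1}\to X_{\Sigma_2}$.
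Conversely, given this morphism, every wall collapsed for $\Sigma_1$ is
collapsed for $\Sigma_2$. So each tile of $\Sigma_1$ lies in a tile of
$\Sigma_2$. \qed
\end{para}

\begin{para}\label{pf:fine}
{\sc Proof of Theorem \ref{t:fine}.}
One direction is \ref{kkn}. Suppose that an algebraic space $Z$ with fs log
structure represents $F_\Sigma$. Let $\rho$ be a maximal cone of $\Sigma$, with
interior $\Omega$, and let $s$ be a geometric point of rank $g$. By \ref{univ},
the scheme $D_{\Omega,s}/\Gamma_\rho$ is contracted in $Z$. With the log
structure induced from $X'$, it therefore maps to a strict log point of $Z$.
So $\ol Y$ is constant on it.

But $D_{\Omega,s}$ is connected, so the monodromy group of $\ol Y$ is
$\Gamma_\rho$ by \ref{facts} (c). Hence $\Gamma_\rho=\{1\}$, and $\rho$ is
polyhedral by Lemma \ref{l:normal} (3). \qed
\end{para}

\begin{para}
{\sc Proofs of Theorems \ref{t:coarse} and \ref{t:class} for $n\le2$.}
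Take $n'\ge3$ and $N$ with $n\mid n'\mid N$, and work over $\Z[1/N]$. Let $G_0$
be the kernel of $\GL_{2g}(\Z/n'\Z)\to\GL_{2g}(\Z/n\Z)$, and put
$X=\ol\cA_{g,n',\Sigma}/G_0$.

Take an element of $F_{g,n,\Sigma}(S)$. Its $n'$-torsion is Kummer \'etale
locally $(\Z/n'\Z)^{2g}$ by \cite{KKN4} Proposition 18.1. So the lifts of its
level structure form a finite Kummer \'etale $G_0$-torsor $S'\to S$. Since
$\cO$ is a Kummer \'etale sheaf, the underlying scheme of $S$ is the quotient
of that of $S'$ by $G_0$. Such a quotient is categorical among algebraic spaces
(\cite{Ry}). Hence $S'\to X$ descends uniquely to $S$, which defines
$F_{g,n,\Sigma}\to X$. Any morphism $F_{g,n,\Sigma}\to Z$ gives a
$G_0$-invariant morphism on $\ol\cA_{g,n',\Sigma}$, hence a unique morphism
$X\to Z$. The same descent shows that it recovers the given one.

So $X$ is the coarse moduli space over $\Z[1/N]$, and it inherits the asserted
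properties from level $n'$. For $n=2$, take $n'=N=4$. For $n=1$, glue the
spaces over $\Z[1/2]$ and $\Z[1/3]$ by the universal property over $\Z[1/6]$.

Finally, normalization in $\cA_{g,n'}$ turns an equivariant intermediate
compactification of level $n$ into one of level $n'$. The quotient by $G_0$
recovers the original one over $\Z[1/N]$. This gives Theorem \ref{t:class} over
$\Z[1/N]$. For $n=1$, the decompositions found over $\Z[1/2]$ and $\Z[1/3]$
coincide by the injectivity over $\Z[1/6]$. \qed
\end{para}

\begin{thebibliography}{99}

\bibitem{AE} V.\ Alexeev and P.\ Engel, \emph{Compact moduli of K3 surfaces},
Ann.\ of Math.\ 198 (2023), 727--789.

\bibitem{Ar1} M.\ Artin, \emph{Algebraic approximation of structures over
complete local rings}, Publ.\ Math.\ IH\'ES 36 (1969), 23--58.

\bibitem{Ar2} M.\ Artin, \emph{Algebraization of formal moduli II. Existence of
modifications}, Ann.\ of Math.\ 91 (1970), 88--135.

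\bibitem{AMRT} A.\ Ash, D.\ Mumford, M.\ Rapoport and Y.-S.\ Tai, \emph{Smooth
compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ.\
Press, 2010.

\bibitem{FC} G.\ Faltings and C.-L.\ Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem{KKN1} T.\ Kajiwara, K.\ Kato and C.\ Nakayama, \emph{Logarithmic
abelian varieties, Part I: Complex analytic theory}, J.\ Math.\ Sci.\ Univ.\
Tokyo 15 (2008), 69--193.

\bibitem{KKN2} T.\ Kajiwara, K.\ Kato and C.\ Nakayama, \emph{Logarithmic
abelian varieties}, Nagoya Math.\ J.\ 189 (2008), 63--138.

\bibitem{KKN4} T.\ Kajiwara, K.\ Kato and C.\ Nakayama, \emph{Logarithmic
abelian varieties, Part IV: Proper models}, Nagoya Math.\ J.\ 219 (2015), 9--63.

\bibitem{KKN7} T.\ Kajiwara, K.\ Kato and C.\ Nakayama, \emph{Logarithmic
abelian varieties, Part VII: Moduli}, Yokohama Math.\ J.\ 67 (2021);
arXiv:2009.08178.

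\bibitem{KKN8} T.\ Kajiwara, K.\ Kato and C.\ Nakayama, \emph{Moduli of
logarithmic abelian varieties with PEL structure}, arXiv:2205.10985.

\bibitem{Lan} K.-W.\ Lan, \emph{Arithmetic compactifications of PEL-type
Shimura varieties}, Princeton Univ.\ Press, 2013.

\bibitem{LS} K.-W.\ Lan and B.\ Stroh, \emph{Compactifications of subschemes of
integral models of Shimura varieties}, Forum Math.\ Sigma 6 (2018), e18.

\bibitem{Lo1} E.\ Looijenga, \emph{Compactifications defined by arrangements
II: Locally symmetric varieties of type IV}, Duke Math.\ J.\ 119 (2003),
527--588.

\bibitem{Lo2} E.\ Looijenga, \emph{Moduli spaces and locally symmetric
varieties}, arXiv:1404.3854.

\bibitem{Od} Y.\ Odaka, \emph{Semi-toric and toroidal compactifications as log
minimal models, and applications to weak K-moduli}, arXiv:2203.09120.

\bibitem{Ry} D.\ Rydh, \emph{Existence and properties of geometric quotients},
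J.\ Algebraic Geom.\ 22 (2013), 629--669.

\end{thebibliography}
\end{document}
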